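\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Nonrepetitive sequences over $k+2$ symbols]{The optimal alphabet for
nonrepetitive sequences on arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence is \emph{nonrepetitive up to mod $k$} if none of its subsequences
along arithmetic progressions of difference at most $k$ contains two equal
adjacent blocks. In 2002 Grytczuk conjectured that arbitrarily long sequences of
this kind exist over $k+2$ symbols, which would be best possible. This was known
for $k\le 8$, and the best general bound was $2k$. We prove the conjecture by
giving an explicit construction for every $k\ge 9$. We also show that such
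sequences can be chosen from arbitrary lists of size at least $k+10\sqrt{k}$.
This is asymptotically optimal, and it improves the bound $2k+10\sqrt{k}$ of
Grytczuk, Kozik and Witkowski.
\end{abstract}

\keywords{nonrepetitive sequence, arithmetic progression, paperfolding sequence,
potential function.}
\maketitle

\section{Introduction}

Let $S=s_1s_2\ldots$ be a finite or infinite sequence of symbols. A
\emph{repetition} of \emph{size} $h\ge1$ and \emph{difference} $d\ge 1$ in $S$ is
a progression of positions $x_i=x_0+id$, $0\le i<2h$, such that $x_i$ and
$x_{i+h}$ carry the same symbol for every $i<h$. The sequence is
\emph{nonrepetitive up to mod $k$}, or \emph{$k$-Thue}, if it has no repetition
of difference at most $k$. For instance, $1234153$ has no repetition of
difference one, but its odd positions form the repetition $1313$ of difference
two.

Write $M(k)$ for the least size of an alphabet over which there are arbitrarily
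long sequences nonrepetitive up to mod $k$. The classical theorem of Thue
\cite{Thue} says that $M(1)=3$, and the study of larger $k$ was begun by Currie
and Simpson \cite{CurrieSimpson}. Any $k+1$ consecutive terms of such a sequence
are distinct. Over $k+1$ symbols this forces periodicity, so $M(k)\ge k+2$.
Grytczuk \cite{Grytczuk} conjectured that there is no other obstruction (see also
Conjecture~1 in \cite{GKW}).

\begin{conjecture}\label{conj}
The equality $M(k)=k+2$ holds for all positive integers $k$.
\end{conjecture}

The cases $k=2,3$ were settled in \cite{CurrieSimpson}, and the case $k=5$ by
Currie and Moodie \cite{CurrieMoodie}. Lu\v{z}ar, Mockov\v{c}iakov\'a, Ochem,
Pinlou and Sot\'ak \cite{LMOPS} proved, with the help of a computer, that
$M(k)=k+2$ for $2\le k\le 8$. For general $k$, the bound $M(k)\le e^{33}k$ of
\cite{Grytczuk} was lowered to $2k+10\sqrt{k}$ by Grytczuk, Kozik and Witkowski
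\cite{GKW}, whose theorem allows each position to have its own list of symbols.
Kranjc, Lu\v{z}ar, Mockov\v{c}iakov\'a and Sot\'ak \cite{KLMS} then obtained
$M(k)\le 2k$ for $k\ge2$ by a construction over a fixed alphabet.

We prove Conjecture~\ref{conj} (Theorem~\ref{main}). The construction works for
all $k\ge9$ and its verification needs no computer; for $k\le 8$ we rely on
\cite{Thue} and \cite{LMOPS}. We take a periodic sequence and exchange two symbols
on certain finite sets of positions. The periodic structure forces the two halves
of a repetition to be a whole number of periods apart, and the exchanges exclude
this possibility. Several ingredients have precedents. Pansiot \cite{Pansiot}
observed that a sequence over $k+2$ symbols with any $k+1$ consecutive terms
distinct is governed by binary choices. Cyclically shifted blocks, and exchanges
within fixed pairs of symbols, appear in the constructions for $k=4,6$ in
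\cite{LMOPS}. Our exchanges are controlled by parity and by the paperfolding
sequence, the combination behind Carpi's sequence without repetitions of odd
difference \cite{Carpi}, as explained by Kao, Rampersad, Shallit and Silva
\cite{KRSS}.

By a separate argument we reduce the size of the lists in the main theorem of
\cite{GKW} to $k+10\sqrt{k}$ (Theorem~\ref{lists}). Here the random procedure of
\cite{GKW} is replaced by a greedy one, guided by a potential function in the
manner of Erd\H{o}s and Selfridge \cite{ES}.

\section{The construction}

Let $k\ge9$ and $m=k+1$. Put $\lambda=1$ if $m$ is even and $\lambda=2$ if $m$ is
odd. The number $\mu=m+\lambda$ is then coprime to $2m$. We need four more
parameters: $b$, $N=b+2$, $\ell_0$ and $\ell_1$. For $m\ne10,14$ we define $b$ by
the following table, which also expresses $m$ and $\mu$ in terms of $N$.
\[
\begin{array}{c|cccc}
m \bmod 4 & 0 & 1 & 2 & 3\\ \hline
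b & m/2 & (m-1)/2 & (m+2)/2 & (m-3)/2\\
m & 2N-4 & 2N-3 & 2N-6 & 2N-1\\
\mu & 2N-3 & 2N-1 & 2N-5 & 2N+1
\end{array}
\]
If $m\ne10,11,14$, then $N$ is even and at least $8$, and we put
$\ell_0=\ell_1=\lfloor N/4\rfloor$. In the three remaining cases we take
\[
\begin{array}{c|ccccc}
m & b & N & \mu & \ell_0 & \ell_1\\ \hline
10 & 5 & 7 & 11 & 1 & 1\\
11 & 4 & 6 & 13 & 1 & 2\\
14 & 9 & 11 & 15 & 1 & 1
\end{array}
\]
Thus $N$ is odd only for $m=10,14$. In all cases the number $G=\ell_0+\ell_1$ is
at most $N/2$, we have $m\le 2N-1$, and
\begin{equation}\label{range}
\begin{array}{ll}
m/2\le b\le m/2+2\ \text{ and }\ b<2m/3 &\quad\text{if $m$ is even},\\[2pt]
m/3\le b<m/2 &\quad\text{if $m$ is odd}.
\end{array}
\end{equation}
In particular $\lambda b<m$, and every proper divisor of $m$ is at most $b$.

Our sequence will be indexed by all integers. The \emph{column} of a position is
its residue modulo $m$. The columns $0,\lambda,2\lambda,\ldots,b\lambda$ and their
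positions are called \emph{active}, and the others \emph{frozen}. Every active
position can be written uniquely as
\[
[y,c]=my+\mu c,\qquad y\in\mathbb{Z},\quad 0\le c\le b,
\]
and it lies in column $\lambda c$. In the \emph{base sequence} the position
$[y,c]$ carries the symbol $y\bmod N$, while each frozen column is filled with a
symbol of its own. This sequence has period $mN$ and uses $N+(m-b-1)=k+2$ symbols.

Group the symbols $0,1,\ldots,2G-1$ into \emph{pairs} $\{2\gamma,2\gamma+1\}$,
$0\le\gamma<G$. An integer $y$ is \emph{low} if $y\equiv2\gamma\pmod N$ for such a
$\gamma$, and \emph{high} if $y-1$ is low. Integers have \emph{the same type} if
they are all low or all high. For a low $y$ define the \emph{patch}
\[
B_y=\{[y+1,c]:0\le c\le b\}\cup\{[y,c]:1\le c\le b\}\cup\{[y+N,0]\}.
\]
The patches with $y\equiv2\gamma\pmod N$ partition the set of positions whose base
symbol is $2\gamma$ or $2\gamma+1$. To \emph{switch} a patch is to exchange these
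two symbols on it. Here are the positions $0,\ldots,79$ of the base sequence for
$m=10$, written in rows, with $B_0$ underlined.
\[
\begin{array}{cccccccccc}
0&6&5&4&3&2&\mathsf A&\mathsf B&\mathsf C&\mathsf D\\
\underline1&\underline0&6&5&4&3&\mathsf A&\mathsf B&\mathsf C&\mathsf D\\
2&\underline1&\underline0&6&5&4&\mathsf A&\mathsf B&\mathsf C&\mathsf D\\
3&2&\underline1&\underline0&6&5&\mathsf A&\mathsf B&\mathsf C&\mathsf D\\
4&3&2&\underline1&\underline0&6&\mathsf A&\mathsf B&\mathsf C&\mathsf D\\
5&4&3&2&\underline1&\underline0&\mathsf A&\mathsf B&\mathsf C&\mathsf D\\
6&5&4&3&2&\underline1&\mathsf A&\mathsf B&\mathsf C&\mathsf D\\
\underline0&6&5&4&3&2&\mathsf A&\mathsf B&\mathsf C&\mathsf D
\end{array}
\]

The final sequence $S=(s_x)_{x\in\mathbb Z}$ is obtained by switching the patch
$B_{RN+2\gamma}$, where $R\in\mathbb Z$, in exactly the following two cases:
\begin{itemize}
\item $0\le\gamma<\ell_0$ and $R$ is odd;
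\item $\ell_0\le\gamma<G$ and $R=2^j(2u+1)$ with $j\ge0$ and $u$ odd.
\end{itemize}

\begin{theorem}\label{main}
For every $k\ge9$ the sequence $S$ is nonrepetitive up to mod $k$. Consequently,
$M(k)=k+2$ for all $k\ge1$.
\end{theorem}

\begin{proof}
The second statement follows from the first, together with the lower bound and
the results for $k\le8$ quoted in the introduction. To prove the first, we begin
by locating equal symbols.

\begin{claim}\label{equal}
\textup{(a)} If $[y,c]$ and $[y',c']$ carry the same symbol of $S$, then $y'-y$ is
congruent to $0$, $1$ or $-1$ modulo $N$. In the second case $y$ is low, and in
the third case $y$ is high.

\textup{(b)} Two occurrences of a symbol in $S$ are at distance at least $m$. If
the distance equals $m$, then they lie in a frozen column or in column $0$.
\end{claim}

\begin{proof}
Part (a) holds because switching changes a symbol only within its pair. In the
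base sequence the consecutive occurrences of the symbol $y\bmod N$ are
\[
\ldots,[y,0],[y,1],\ldots,[y,b],[y+N,0],\ldots,
\]
and the gaps between them, $\mu$ and $2m-\lambda b$, exceed $m$. This proves (b)
for unpaired active symbols, and for two occurrences in the same patch. The least
element of $B_y$ is $[y+1,0]$ and the greatest is $[y+N,0]$. Hence the next patch
with the same pair of symbols, $B_{y+N}$, begins exactly $m$ positions after $B_y$
ends, and both of these endpoints lie in column $0$. For frozen columns (b) is
obvious.
\end{proof}

We will repeatedly use the following remark. If $N$ is even, integers of the same
type have the same parity. If $N$ is odd, then $G=2$, so integers of the same type
occupy at most two residues modulo $N$, and their differences are congruent to $0$
or $\pm2$.

Suppose now that $x_i=x_0+id$, $0\le i<2h$, is a repetition in $S$ with
$1\le d<m$. Put $p=hd$, and call $x_0,\ldots,x_{h-1}$ the \emph{first half}. Thus
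$s_x=s_{x+p}$ for every $x$ in the first half.

\begin{claim}\label{modm}
The number $p$ is divisible by $m$.
\end{claim}

\begin{proof}
Assume it is not. Then $x_i$ and $x_{i+h}$ lie in different columns, so all $2h$
positions are active, say $x_i=[y_i,c_i]$. By Claim~\ref{equal}(b) we have $p>m$,
and hence $h\ge2$. Every \emph{step} $\delta=c_{i+1}-c_i$ satisfies $|\delta|\le b$
and $\lambda\delta\equiv d\pmod m$. In particular, all steps are congruent modulo
$m$.

Suppose first that all steps have the same value $\delta$, so that
$(2h-1)|\delta|\le b$. If $d=\lambda\delta$, then $p\le\lambda b<m$, which is
false. So $d=m+\lambda\delta$ with $\delta<0$, and $y_{i+1}-y_i=1+|\delta|$. For
$i<h$ we get
\[
4\le y_{i+h}-y_i=h(1+|\delta|)\le(2h-1)|\delta|+1\le N-1.
\]
By Claim~\ref{equal}(a) the last two inequalities are equalities, and
$y_0,\ldots,y_{h-1}$ are high. Thus $|\delta|=1$ and $N=2h+1$. So $N$ is odd,
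$h\ge3$, and $y_0,y_0+2,y_0+4$ are three high integers with distinct residues.
This is impossible.

Suppose next that the steps are not all equal. Then $2b\ge m$, so $m$ is even and
$\lambda=1$. Each step is a \emph{rise} $d$ or a \emph{fall} $d-m$. Both occur, so
$d$ and $m-d$ lie between $m-b$ and $b$. Since $2(m-b)>b$ by \eqref{range}, rises
and falls alternate. A rise changes $y$ by $-d$, and a fall changes it by $\mu-d$.

If $h$ is odd, it follows that $y_h-y_0$ and $y_{h+1}-y_1$ differ by $\mu$. Then
Claim~\ref{equal}(a) gives $\mu\equiv0,\pm1$ or $\pm2\pmod N$. This contradicts the
tables: either $N\ge8$ and $\mu\equiv-3$ or $-5$, or else $N\in\{7,11\}$ and
$\mu\equiv4$.

If $h$ is even, write $d=m/2+\eta$. Here $\eta\ne0$ because $m\nmid p$, and
$|\eta|\le2$ by \eqref{range}. Three steps rise--fall--rise change $c$ by
$m/2+3\eta$, and three steps fall--rise--fall change it by $-m/2+3\eta$. As
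$b\le m/2+2$, the former pattern is impossible for $\eta>0$ and the latter for
$\eta<0$. Both would occur if $h\ge4$, so $h=2$. Now $p>m$ gives $\eta>0$, and the
steps are fall--rise--fall. Hence
\[
y_2-y_0=y_3-y_1=1-2\eta\in\{-1,-3\}.
\]
By Claim~\ref{equal}(a) we have $\eta=1$, and both $y_0$ and $y_1=y_0+m/2$ are
high. Moreover $b\ge d>m/2$, so $m\equiv2\pmod4$ and $m\ne10$. If $N$ is even,
this is a contradiction because $m/2$ is odd. If $m=14$, it is a contradiction
because $7\not\equiv0,\pm2\pmod{11}$.
\end{proof}

\begin{claim}\label{modmN}
The number $p$ is divisible by $mN$.
\end{claim}

\begin{proof}
Write $p=tm$, so that $[y,c]+p=[y+t,c]$. Let $g=\gcd(d,m)$ and $d=gq$. Then $q$
divides $t$, and the first half visits every column congruent to $x_0$ modulo $g$
exactly $t/q$ times, at intervals of $qm$. Since $g\le b$ and
$\gcd(\lambda,g)=1$, one of these columns is $\lambda c$ with $1\le c\le b$. So
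for some $y$ the first half contains
\begin{equation}\label{column}
[y,c],\ [y+q,c],\ \ldots,\ [y+t-q,c].
\end{equation}
By Claim~\ref{equal} we have $t\ne1$ and $t\equiv0,\pm1\pmod N$. Assume that
$t\equiv\pm1\pmod N$. Then $\gcd(q,N)=1$, and Claim~\ref{equal}(a) shows that
\begin{itemize}
\item[$(*)$] the $y$-coordinates of all active positions in the first half have
the same type.
\end{itemize}

Suppose that $t\ge2q$, and apply $(*)$ to \eqref{column}. If $N$ is even, then $q$
is even, contrary to $\gcd(q,N)=1$. If $N$ is odd, then $t=2q$ and $q\equiv\pm2$,
so $t\equiv\pm4\not\equiv\pm1\pmod N$. Therefore $t=q$. As $1<q<m\le2N-1$, we get
$q=N\pm1\ge b+1$. If $g>1$, then $g\ge2$ for even $m$ and $g\ge3$ for odd $m$, and
\eqref{range} gives $d>m$. Hence
\[
d=N\pm1,\qquad \gcd(d,m)=1,\qquad h=m,
\]
and the first half visits each column exactly once. Also $N$ is even, since
otherwise $d$ and $m$ would both be even. We will contradict $(*)$ by finding two
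$y$-coordinates of different parity.

Put $w=2d-m$. For $m\equiv0,1,2,3\pmod4$ the number $w$ belongs to $\{2,6\}$,
$\{1,5\}$, $\{4,8\}$, $\{-1,3\}$, respectively. Since $m\ne10,14$, it follows that
$b-|w|\ge2$ unless $(m,d)$ is $(11,7)$, $(12,9)$ or $(13,9)$. The pair $(12,9)$ is
not coprime. For the other two we have $d=m-4$. Of the $b-1\ge3$ positions
$x_i=[y,c]$ in the first half with $c\ge2$, take one with $i<h-1$. Then
$x_{i+1}=[y+3,c-2]$, contrary to $(*)$.

So let $b-|w|\ge2$. Call a position $x_i=[y,c]$ of the first half \emph{good} if
$0\le c+w\le b$. There are $b+1-|w|\ge3$ good positions, and for each of them
\[
x_{i+2\lambda}=[y+\lambda-w,\,c+w],
\]
where $\lambda-w$ is odd. By $(*)$, all good positions must be among the last
$2\lambda$ positions of the first half. For $\lambda=1$ there is no room for
three. For $\lambda=2$, if $x_i=[y,c]$ is good, then $x_{i+2}$ lies in column
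$2c+w$. This is an odd number between $0$ and $2b$, so $x_{i+2}$ is frozen. Thus
at most two of the last four positions are good, and we again have a
contradiction.
\end{proof}

It remains to show that the first half meets a patch which is switched differently
from its translate by $p$. For this purpose consider the sets
\[
A_\ell=\{[y,c]:0\le y<2\ell,\ 1\le c\le b\}\cup\{[2\ell-1,0]\}.
\]

\begin{claim}\label{cover}
Let $v\ge0$, and let $D<m$ be a positive divisor of $2^vmN$. Put $\ell=\ell_0$ if
$v=0$, and $\ell=\ell_1$ otherwise. Then $A_\ell$ meets every residue class modulo
$D$.
\end{claim}

\begin{proof}
Suppose first that $g=\gcd(D,\mu)>1$. Since $\mu$ is coprime to $2m$, the number
$g$ divides $\gcd(N,\mu)$. By the tables, either $g=3$ and $N\ge12$, or $g=5$ and
$N\ge20$. In both cases $g\le2\ell$. Given an integer $x$, choose $0\le y<2\ell$
with $my\equiv x\pmod g$. The solutions $c$ of $\mu c\equiv x-my\pmod D$ form a
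residue class modulo $D/g$. As $D/g<m/3\le b$, one of them satisfies $1\le c\le b$.

Now let $\gcd(D,\mu)=1$. If $D\le b$, the positions $[0,c]$ suffice, so assume that
$D>b$. We have $D\le2b+1$. Indeed, the only other possibility is $m=2b+3$ and
$D=2(b+1)$, but then $b+1$ is coprime to $2mN$. Choose $\kappa$ with
\[
\mu\kappa\equiv m\pmod D,\qquad |\kappa|\le D/2.
\]
Then $|\kappa|\le b$, and $\kappa\ne0$ because proper divisors of $m$ are at most
$b$. Division by $\mu$ modulo $D$ takes $[y,c]$ to $\kappa y+c$. Put $W=2\ell-1$.
The numbers $\kappa y+c$ with $0\le y\le W$ and $1\le c\le b$ fill an interval of
$b+W|\kappa|$ integers. If $\kappa<0$, the position $[W,0]$ extends this interval
by one. So it is enough to check that
\begin{equation}\label{need}
D\le b+W|\kappa|,\qquad\text{or}\qquad \kappa<0\ \text{ and }\ D\le b+W|\kappa|+1.
\end{equation}

For $m=10,11,14$ the possible triples $(m,D,\kappa)$ are
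\[
(10,7,-1),\quad(10,8,-2),\quad(11,6,-1),\quad(11,8,-1),\quad(14,11,-2).
\]
In the fourth of them $v>0$, so $W=3$, and in the others $W\ge1$. All five satisfy
\eqref{need}.

For all other $m$ the number $b$ is even, $b\ge6$, and $W\ge\max\{3,b/2-1\}$. This
gives $3W\ge b+1$, which settles the case $|\kappa|\ge3$. If $D$ is coprime to
$2m$, then $D$ divides $N$, so $D\le b+2\le b+W$. We may therefore assume that
$|\kappa|\le2$ and $\gcd(D,2m)>1$. For $\kappa=1,-1,2,-2$ the number $D$ divides,
respectively,
\[
\lambda,\qquad 2m+\lambda,\qquad m+2\lambda,\qquad 3m+2\lambda.
\]
The first is too small, the second is coprime to $2m$ for even $m$, and the last
two are coprime to $2m$ for odd $m$. Two cases remain.

In the first, $m$ is even, $|\kappa|=2$, and $D$ divides $m+2$ or $3m+2$. From
$D<m\le2b$ we get
\[
D\le(3m+2)/4\le(3b+1)/2\le2b-2\le b+2W.
\]

In the second, $m$ is odd, $\kappa=-1$, and $D$ divides $2(m+1)$. We need
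$D\le N+W-1$. Recall that $m+1\le2N$. Since $D<m$, either $D\le(m+1)/2\le N$ and we
are done, or $D=2(m+1)/3$. In the latter case $D-N$ is an even integer not
exceeding $N/3$, whence
\[
D-N\le2\lfloor N/6\rfloor\le2\lfloor N/4\rfloor-2=W-1.
\]
The middle inequality is checked directly for $N=8,10$, and for $N\ge12$ it
follows from $N/4\ge N/6+1$.
\end{proof}

By Claim~\ref{modmN} we can write $p=2^vTmN$ with $T$ odd. Translation by $p$
preserves the base sequence and takes the patch with parameters $(R,\gamma)$ to
the patch with parameters $(R+2^vT,\gamma)$. If $v=0$, let $E$ be the union of all
patches with $\gamma<\ell_0$; the translation changes the parity of $R$. If $v>0$,
let $E$ be the union of all patches with $\gamma\ge\ell_0$ and $R=2^{v-1}(2u+1)$,
$u\in\mathbb Z$; the translation replaces $u$ by $u+T$, so it changes the parity of
$u$. In either case, of a patch in $E$ and its translate exactly one is switched.
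Therefore
\[
s_x\ne s_{x+p}\qquad\text{for all }x\in E.
\]

The set $E$ is invariant under translation by $P=2^vmN$. It contains $A_{\ell_0}$
if $v=0$, and it contains $A_{\ell_1}+m(2^{v-1}N+2\ell_0)$ if $v>0$. By
Claim~\ref{cover}, it meets the class of $x_0$ modulo $D=\gcd(d,P)$. On the other
hand, $P$ divides $hd$, so the first half represents every residue modulo $P$ that
is congruent to $x_0$ modulo $D$. Hence some position of the first half lies in
$E$. This contradiction completes the proof.
\end{proof}

\section{The algorithm for lists}

Now let $k\ge1$ be arbitrary, and suppose that each term $s_x$, $x\ge1$, must come
from a prescribed set $L_x$. We choose the terms from left to right and never erase
them. Partly completed repetitions receive weights, and symbols that would extend
too much weight are avoided.

For $x\ge1$, $1\le d\le k$ and $h\ge2$, let $j(x,d,h)$ be the largest $j\ge0$ such
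that
\[
s_{x-id}=s_{x-id-hd}\qquad\text{for all }1\le i\le j.
\]
Here and below, an equality involving a term with a nonpositive index is regarded
as false. For $h\ge3$ the \emph{weight} of $(x,d,h)$ is $2^{j+1-h}$ if
$j=j(x,d,h)\ge1$, and $0$ otherwise. Let $\omega(x,d)$ be the sum of these weights
over $h\ge3$. For a symbol $\alpha$, let $\omega_\alpha(x,d)$ be the part of this
sum coming from those $h$ for which $s_{x-hd}=\alpha$. We call $\alpha$
\emph{dangerous} for $(x,d)$ if
\[
\omega_\alpha(x,d)\ge1,\qquad\text{or}\qquad j(x,d,2)\ge1\ \text{ and }\
\alpha=s_{x-2d}.
\]
Let $f(x,d)$ be the number of such symbols. All these quantities are known as soon
as $s_{x-d}$ has been chosen, and they vanish for $x\le d$.

A symbol of $L_x$ is \emph{admissible} at $x$ if it does not occur among the $k$
preceding terms and is not dangerous for any $(x,d)$ with $d\le k$. An admissible
symbol cannot complete a repetition of difference $d\le k$. This is clear for size
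$1$. For size $h\ge2$ we would have $j(x,d,h)\ge h-1$ and $\alpha=s_{x-hd}$, which
makes $\alpha$ dangerous.

Put
\[
Q=1+\frac{39}{28\sqrt k},\qquad \Lambda=\Bigl(1+\frac1k\Bigr)Q.
\]
Once $s_1,\ldots,s_x$ are chosen, where $x\ge0$, we can compute the numbers
\[
F_x(r)=\sum_{d=r}^{k}f(x+r,d)\quad(1\le r\le k),\qquad
\Phi_x=\sum_{r=1}^{k}\Lambda^{r-1}(3/2)^{F_x(r)}.
\]
The algorithm takes as $s_{x+1}$ an admissible symbol that minimizes $\Phi_{x+1}$.
We show that it never runs out of admissible symbols.

\begin{theorem}\label{lists}
Let $k,n\ge1$, and let $L_1,\ldots,L_n$ be finite sets with at least $k+10\sqrt k$
elements each. Then one can choose $s_x\in L_x$ so that $s_1\ldots s_n$ is
nonrepetitive up to mod $k$. Moreover, $s_x$ can be chosen knowing only
$L_1,\ldots,L_x$.
\end{theorem}

\begin{proof}
We first show that, for a fixed difference, only a few choices create dangerous
symbols.

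\begin{claim}\label{few}
Suppose that $s_1,\ldots,s_{x-1}$ were admissible when chosen, and fix $d\le k$.
Let $f_\alpha$ be the value of $f(x+d,d)$ resulting from the choice $s_x=\alpha$.
Then
\[
\sum_{\alpha}\bigl((3/2)^{f_\alpha}-1\bigr)\le\frac{39}{8},
\]
where $\alpha$ ranges over the symbols admissible at $x$.
\end{claim}

\begin{proof}
After the choice $s_x=\alpha$, the number $j(x+d,d,h)$ equals $j(x,d,h)+1$ if
$s_{x-hd}=\alpha$, and $0$ otherwise. So $\omega(x+d,d)$ takes the value
\[
z_\alpha=2\omega_\alpha(x,d)+\nu_\alpha,
\]
where $\nu_\alpha$ is the sum of $2^{2-h}$ over those $h\ge3$ for which
$j(x,d,h)=0$ and $s_{x-hd}=\alpha$. Clearly $\sum_\alpha\nu_\alpha\le1$, so
$z_\alpha<3$ for every admissible $\alpha$. The same argument at position $x-d$
gives $\omega(x,d)<3$ (this is trivial for $x\le d$). Hence
$\sum_\alpha z_\alpha\le2\omega(x,d)+1<7$.

The integers $\lfloor z_\alpha\rfloor$ thus belong to $\{0,1,2\}$ and sum to at
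most $6$. Since $(3/2)^u-1\le5u/8$ for $u=0,1,2$, we obtain
\[
\sum_\alpha\bigl((3/2)^{\lfloor z_\alpha\rfloor}-1\bigr)\le\frac{30}{8}.
\]
Finally, $f_\alpha\le\lfloor z_\alpha\rfloor$ unless $\alpha=s_{x-2d}$, in which
case $f_\alpha\le\lfloor z_\alpha\rfloor+1$. This one symbol adds at most
$(3/2)^3-(3/2)^2=9/8$ to the sum.
\end{proof}

We prove by induction on $x\le n$ that the algorithm makes $x$ choices and that
$\Phi_x\le k\Lambda^k$. For $x=0$ this is clear. Suppose that it holds for some
$x<n$. Then $(3/2)^{F_x(1)}\le k\Lambda^k$. Using
$1+\ln k\le2\sqrt{k/e}<1.22\sqrt k$, we get
\[
F_x(1)\le\frac{1+\ln k+\frac{39}{28}\sqrt k}{\ln(3/2)}
\le\frac{1.22+1.4}{0.405}\sqrt k<6.5\sqrt k.
\]
At most $k+F_x(1)$ symbols are excluded at position $x+1$, so at least
$3.5\sqrt k$ are admissible.

Let $s_{x+1}$ be a uniformly random admissible symbol. By Claim~\ref{few}, for
each $r\le k$ the expected value of $(3/2)^{f(x+1+r,r)}$ is at most
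$1+\frac{39/8}{3.5\sqrt k}=Q$. With the convention $F_x(k+1)=0$ we have
$F_{x+1}(r)=F_x(r+1)+f(x+1+r,r)$. Consequently,
\[
\mathbb E\,\Phi_{x+1}\le Q\sum_{r=1}^{k}\Lambda^{r-1}(3/2)^{F_x(r+1)}
\le\frac{Q}{\Lambda}\bigl(\Phi_x+\Lambda^k\bigr)
\le\frac{k}{k+1}(k+1)\Lambda^k=k\Lambda^k.
\]
The symbol selected by the algorithm does at least as well as the average. This
completes the induction, and all $n$ chosen symbols are admissible.
\end{proof}

\section{An open problem}

Taking all lists equal shows that their size cannot be less than $k+2$, so the
leading term in Theorem~\ref{lists} is optimal. The construction of
Theorem~\ref{main} depends on having the same symbols available everywhere, and it
gives no further information about lists. For $k=1$, however, a recent preprint of
Rosenfeld \cite{Rosenfeld} shows that lists of size three suffice. This suggests a
common strengthening of our two theorems.

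\begin{conjecture}
For all $k,n\ge1$, a sequence nonrepetitive up to mod $k$ can be chosen from any
lists $L_1,\ldots,L_n$ of size $k+2$.
\end{conjecture}

A bound of the form $k+o(\sqrt k)$ would be a first step. It would also be
interesting to extend Theorem~\ref{lists} to an arbitrary set of $k$ differences,
for which lists of size $2k+10\sqrt k$ suffice by \cite{GKW}. Our proof does not
give this, because the potential has one term for each of the next $k$ positions,
and in general the number of terms would grow with the largest difference.

\end{document}
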